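# The eta invariant of the Dirac operator on nilmanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gornet and Richardson computed the eta invariant of the Dirac operator on three-dimensional Heisenberg manifolds. We give a closed formula for Heisenberg manifolds of every dimension, with any lattice, left-invariant metric and spin structure. We also give one for nilmanifolds whose Lie algebra has an abelian ideal of codimension one. On an arbitrary nilmanifold we express the eta invariant through a Bernoulli term, a Chern–Simons term and signatures of finite matrices. All formulas are equalities of real numbers, with no limit of metrics and no reduction modulo integers.

## 1. Results

### 1.1 Setting

Let $G$ be a simply connected nilpotent Lie group of odd dimension $n=2m+1\ge3$, with oriented Lie algebra $\mathfrak g$. Let $\Gamma$ be a lattice, $g$ a left-invariant metric, and $M=\Gamma\backslash G$. Fix an oriented orthonormal basis $e_1,\dots,e_n$ of $\mathfrak g$. Let $S=\mathbb C^{2^m}$ be the spinor module, with
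$$c(v)^2=-|v|^2,\qquad i^{m+1}c(e_1)\cdots c(e_n)=1 .$$

For a character $\chi:\Gamma\to U(1)$, let $L^2_\chi$ be the space of locally square integrable functions on $G$ with $f(\gamma x)=\chi(\gamma)f(x)$. Characters with values in $\{\pm1\}$ correspond to the spin structures of $M$. Other characters add a flat line bundle. The Dirac operator on $L^2_\chi\otimes S$ is
$$D=D_0+B,\qquad D_0=\sum_i c(e_i)e_i,\qquad B=\frac14\sum_{i<j<k}(C_{ijk}+C_{jki}+C_{kij})\,c(e_i)c(e_j)c(e_k),$$
where $C_{ijk}=\langle[e_i,e_j],e_k\rangle$. Put $\beta=\|B\|$.

We write $\eta$ for the eta invariant, $h$ for the dimension of the kernel, and $\operatorname{sign}$ for the signature of a Hermitian matrix. We set $\operatorname{sgn}0=0$.

### 1.2 Previous results

- Gornet and Richardson [GR, §5.2], extending the spectral computation of Ammann and Bär [AB], found $\eta(D)$ for all Heisenberg 3-manifolds. They note that their method does not apply in dimensions $7,11,\dots$.
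- Deninger and Singhof [DS] computed the eta invariant of a modified Dirac operator on Heisenberg manifolds. Ballmann, Brüning and Carron [BBC] treated $D_0$ on these manifolds for arbitrary left-invariant metrics and flat twists. Passing from $D_0$ to $D$ requires a local term and a spectral flow.
- Zhang [Z] computed the adiabatic limit of the eta invariant on circle bundles. Von Bodecker [Bo] computed adiabatic limits modulo $\mathbb Z$ for twisted operators on a special family of nilmanifolds.
- Savale treated circle bundles whose curvature is the Kähler form of the base. For Heisenberg manifolds this is the case $d_1=\dots=d_m$ below. He obtained exact formulas for short fibres [S1]. For all fibre lengths he obtained them when the base has semipositive Ricci curvature and even complex dimension [S2]. In the latter case the untwisted invariant vanishes.

### 1.3 Arbitrary nilmanifolds

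Choose a central unit vector $Z$ such that $\Gamma\cap\exp\mathbb RZ$ is nontrivial, with generator $\exp rZ$, $r>0$. Take $e_n=Z$ and define
$$\chi(\exp rZ)=e^{2\pi i\delta}\quad(0\le\delta<1),\qquad \omega(u,v)=\langle[u,v],Z\rangle,$$
$$\kappa=r^{-m-1}\operatorname{vol}(M)\,\operatorname{Pf}\big(\omega(e_i,e_j)\big)_{i,j\le 2m},\qquad T=(-1)^{m+1}\frac{2\kappa\,\mathcal B_{m+1}(\delta)}{m+1}.$$
Here $\mathcal B_{m+1}$ is the Bernoulli polynomial. Note that $\kappa=0$ if the centre has dimension at least two.

Let $W$ be the Levi-Civita connection matrix in the frame $(e_i)$, and put
$$\operatorname{CS}(g)=\int_{[0,1]\times M}\hat A(d+tW),$$
with orientation $dt\wedge d\mathrm{vol}$. This is $\operatorname{vol}(M)$ times a universal polynomial in the $C_{ijk}$. It vanishes for even $m$.

Let $0=\mathfrak g_0\subset\mathfrak g_1\subset\cdots$ be the upper central series, and $G_i=\exp\mathfrak g_i$. The image $\Gamma_i$ of $\Gamma\cap G_i$ is a lattice in the Euclidean space $\mathfrak g_i/\mathfrak g_{i-1}$ [CG, Ch. 5]. Choose $\ell$ so that each of these spaces is spanned by vectors of $\Gamma_i$ of length at most $\ell$.

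**Theorem 1.** *For every $G,\Gamma,g,\chi$,*
$$\eta(D)=T+2\operatorname{CS}(g)+I,\tag{1}$$
*where the integer $I$ is determined as follows.*

*(a) For $\Lambda>2\beta$, let $P$ be the spectral projection of $D_0$ for $[-\Lambda,\Lambda]$, and put $\epsilon=2\beta^2/\Lambda$. Let $n_\pm$ count the eigenvalues $\lambda$ of the finite matrix $PDP$ with $\pm\lambda>\epsilon$. Then*
$$I=n_+-n_--\operatorname{sign}(PD_0P)$$
*for all sufficiently large $\Lambda$. This also holds for every $\Lambda>2\beta$ such that $PDP$ has no eigenvalue in $[-\epsilon,\epsilon]$.*

*(b) Suppose that $\chi$ is a spin structure and $\ell\beta<\pi$. Then $I=\operatorname{sign}B$ if $\chi=1$, and $I=0$ otherwise.*

For two-step groups, $D_0^2$ is diagonal in the Hermite basis of [GR, §4], so the matrices in (a) can be written down explicitly.

Modulo integers, (1) could also be derived from adiabatic limit formulas. The main new results are the next two theorems, which evaluate $I$ in closed form for all metrics. They use the set
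$$\mathcal X=\{\alpha\in\mathfrak g^*:\ \alpha([\mathfrak g,\mathfrak g])=0,\ \ e^{i\alpha(\log\gamma)}=\chi(\gamma)\text{ for all }\gamma\in\Gamma\}.$$
It is empty or a translate of a lattice, and it indexes the characters of $G$ in $L^2_\chi$.

### 1.4 Heisenberg manifolds

Every left-invariant metric on a Heisenberg group has an orthonormal basis $X_1,Y_1,\dots,X_m,Y_m,Z$ whose only nonzero brackets are $[X_j,Y_j]=d_jZ$, with $d_j>0$. Orient $M$ by this basis. Then $\kappa=r^{-m-1}\operatorname{vol}(M)\,d_1\cdots d_m$. The formula needs two definitions.

**The polynomial $\mathcal P_m$.** Let $\Pi_i$ be the homogeneous part of degree $2i$ of the power series
$$\Pi(y,z_1,\dots,z_m)=\prod_j(1+d_j^2y^2)\cdot\Big(1-\sum_j\frac{d_j^2\,y\,z_j}{1+d_j^2y^2}\Big)^{-1}.$$
For odd $m$ let $\Phi=\hat A_{(m+1)/2}(\Pi_1,\Pi_2,\dots)$, where $\hat A_1=-p_1/24$, $\hat A_2=(7p_1^2-4p_2)/5760,\dots$ are the Hirzebruch polynomials. The polynomial $\Phi$ is divisible by $y$. Let $\mathcal P_m(d)$ be the coefficient of $z_1\cdots z_m$ in $\Phi/y$ after substituting $y=z_1+\dots+z_m$. For even $m$ put $\mathcal P_m=0$.

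**The function $\sigma$.** Let $q\geq1$, $x\in\mathbb R$, $a\in\mathbb R^q$ and $b\in(0,\infty)^q$. Put
$$\rho=\sum_j a_j^2/b_j^2,\qquad N=\operatorname{diag}(b_1^2,\dots,b_q^2)-aa^{\mathsf T}.$$
The form $N$ is positive definite on $a^\perp$, and $\det N=(1-\rho)\prod b_j^2$. So among its eigenvalues $\nu_1\le\dots\le\nu_q$, the first has the sign of $1-\rho$ and the others are positive. For $\rho\le1$ put $\mu_j=\sqrt{\nu_j}$. With each $\varepsilon_j$ ranging over $\pm1$, define
$$\sigma(x;a,b)=\begin{cases}
\displaystyle\sum_{\varepsilon_1,\dots,\varepsilon_q}\varepsilon_1\cdots\varepsilon_q\,\operatorname{sgn}\Big(x-\sum_j\varepsilon_j\mu_j\Big),&\rho<1,\\[3mm]
\displaystyle-\sum_{\varepsilon_2,\dots,\varepsilon_q\,:\ x=\sum_{j\ge2}\varepsilon_j\mu_j}\varepsilon_2\cdots\varepsilon_q,&\rho=1,\\[3mm]
0,&\rho>1.\end{cases}$$
For $\rho\le1$, let $\sigma_0(x;a,b)$ be the number of ways to attach signs to the positive $\mu_j$ so that they sum to $x$. For $\rho>1$ put $\sigma_0=0$.

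The arguments of $\sigma$ will be as follows.

- Put $b_j=d_j/4$ and $\tau_k=2\pi k/r$.
- For $\alpha\in\mathcal X$, put $a(\alpha)_j=(\alpha(X_j)^2+\alpha(Y_j)^2)^{1/2}$.
- For $k\neq0$ and $0\ne p\in\mathbb Z_{\ge0}^m$, let $q(p)$ be the number of nonzero entries of $p$, and put
$$x_{k,p}=\tau_k+\operatorname{sgn}(k)\sum_{j:\,p_j=0}b_j,\qquad a_{k,p}=\Big(\sqrt{2|\tau_k|d_jp_j}\Big)_{j:\,p_j>0},\qquad b_p=(b_j)_{j:\,p_j>0}.$$

**Theorem 2.** *On every Heisenberg manifold, and for every $\chi$,*
$$\begin{aligned}\eta(D)={}&(-1)^{m+1}\frac{2\kappa\,\mathcal B_{m+1}(\delta)}{m+1}-2\kappa\Big(\frac r{4\pi}\Big)^{m+1}\mathcal P_m(d)+\sum_{\alpha\in\mathcal X}\sigma(0;a(\alpha),b)\\
&+\kappa\sum_{0\ne k\in\delta+\mathbb Z}|k|^m\sum_{p\ne0}(-\operatorname{sgn}k)^{m-q(p)}\,\sigma(x_{k,p};a_{k,p},b_p).\end{aligned}$$
*The sums are finite: only terms with $16\sum_j a(\alpha)_j^2/d_j^2\le1$, respectively $64\pi|k|\sum_jp_j/d_j\le r$, contribute. Moreover,*
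$$h(D)=\sum_{\alpha\in\mathcal X}\sigma_0(0;a(\alpha),b)+\kappa\sum_{0\ne k\in\delta+\mathbb Z}|k|^m\sum_{p\ne0}\sigma_0(x_{k,p};a_{k,p},b_p).$$

**Dimension 3.** Here $\mathcal P_1=-d_1^2/12$. In the notation of [GR], $d_1=1/A$ and $\kappa=m_v$. The first term is $m_v/6$ for $\delta=0$ and $-m_v/12$ for $\delta=\frac12$. The second is $r^2m_v/(96\pi^2A^2)$. Finally, $\sigma(x;a,b)$ is $-2$, $-1$ or $0$ according as $x^2+a^2$ is less than, equal to or greater than $b^2$. This recovers their theorem.

**Dimension 7.** Put $s_1=\sum d_j^2$ and $s_2=\sum_{i<j}d_i^2d_j^2$. After substituting $y=\sum z_j$, the coefficients of $z_1z_2z_3$ in $\Pi_1^2/y$ and $\Pi_2/y$ are $10s_1^2+2s_2$ and $12s_2$. Hence $\mathcal P_3=(35s_1^2-17s_2)/2880$. For example, if $\chi=1$, $\ell\beta<\pi$ and $d_1\le d_2\le d_3$, then
$$\eta(D)=-\frac\kappa{60}-\frac{\kappa r^4(35s_1^2-17s_2)}{368640\,\pi^4}+2+2\operatorname{sgn}(d_1+d_2-d_3).$$

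This also corrects the assertion in [GR, §5.4.1] that, above dimension 3, each character contributes a symmetric spectrum. For $d_1=d_2=d_3=1$, the eigenvalues on constant spinors are $-3/4$ twice and $1/4$ six times.

### 1.5 A family of arbitrary step

**Theorem 3.** *Suppose that $n\ge5$ and that $\mathfrak g$ has an abelian ideal of codimension one. Then, for every $\Gamma,g,\chi$,*
$$\eta(D)=2\operatorname{CS}(g)+\sum_{\alpha\in\mathcal X,\ |\alpha|\le\beta}\operatorname{sign}\big(ic(\alpha)+B\big).$$

This class contains the standard filiform algebras, whose step is $n-1$. It also contains the example of [GR, §6], for which their method does not produce the spectrum.

## 2. Relative signature

Let $A$ be self-adjoint with compact resolvent, and let $A'-A$ be bounded and self-adjoint. Let $\operatorname{sf}(A,A')$ be the spectral flow, that is, the net number of eigenvalues passing from $(-\infty,0)$ to $[0,\infty)$. It is the same for all norm-continuous paths of bounded perturbations from $A$ to $A'$. Put
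$$I(A,A')=2\operatorname{sf}(A,A')+h(A)-h(A').$$
This integer is additive under concatenation and direct sums. It vanishes along paths with constant kernel dimension. In finite dimensions it equals $\operatorname{sign}A'-\operatorname{sign}A$.

The integer in Theorem 1 will be $I=I(D_0,D)$. We use the standard Schur complement reduction.

**Lemma 4.** *Let $P$ be a finite-rank spectral projection of $A$, and $P^\perp=1-P$. Let $V$ be bounded and self-adjoint, with $\|V\|$ smaller than every eigenvalue of $|A|$ on the range of $P^\perp$. Put*
$$R=PVP^\perp\big(P^\perp(A+V)P^\perp\big)^{-1}P^\perp VP,\qquad E=P(A+V)P-R .$$
*Then $h(A+V)=h(E)$ and $I(A,A+V)=\operatorname{sign}E-\operatorname{sign}(PAP)$.*

*Proof.* For $0\le u\le1$, the operator
$$\begin{pmatrix}E+u^2R&uPVP^\perp\\ uP^\perp VP&P^\perp(A+V)P^\perp\end{pmatrix}$$
has Schur complement $E$, so its kernel has dimension $h(E)$. This path joins $E\oplus P^\perp(A+V)P^\perp$ to $A+V$. Also $P^\perp(A+sV)P^\perp$ is invertible for $0\le s\le1$. Additivity gives the result. ∎

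## 3. Proof of Theorem 1

Computing first with $D_0$ follows [DS] and [BBC]. Goette uses a similar strategy for compact groups [Go, §2.3].

### 3.1 The kernel and gap of $D_0$

Let $\mathcal H_i\subset L^2_\chi$ consist of the right $G_i$-invariant functions. It is a $G$-invariant subspace. Since $G_i/G_{i-1}$ is central in $G/G_{i-1}$, we have $f(x\gamma)=\chi(\gamma)f(x)$ for $f\in\mathcal H_{i-1}$ and $\gamma\in\Gamma\cap G_i$.

Fourier series therefore decompose $\mathcal H_{i-1}\ominus\mathcal H_i$ into $G$-invariant spaces on which $\mathfrak g_i/\mathfrak g_{i-1}$ acts by a nonzero functional $i\lambda$. Here $e^{i\lambda}$ agrees with $\chi$ on $\Gamma_i$.

Choose an orthonormal basis adapted to the series. On such a space, the part of $D_0$ coming from $\mathfrak g_i$ is $ic(\lambda)$. It anticommutes with the remaining part, so $D_0^2\ge|\lambda|^2$ there. This has two consequences.

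1. For every metric, $\ker D_0$ consists of the constant spinors if $\chi=1$, and is zero otherwise.
2. If $\chi$ is a spin structure, then $\lambda(\Gamma_i)\subset\pi\mathbb Z$, so $|\lambda|\ge\pi/\ell$. Thus every nonzero eigenvalue of $D_0$ has modulus at least $\pi/\ell$.

### 3.2 The eta invariant of $D_0$

Put $\Theta=i^mc(e_1)\cdots c(e_{2m})$, so that $c(Z)=-i\Theta$. Decompose $L^2_\chi$ into modes $k\in\delta+\mathbb Z$, on which $Z$ acts by $i\tau_k=2\pi ik/r$. On mode $k$,
$$D_0=\tau_k\Theta+D_\perp,\qquad D_\perp=\sum_{j\le2m}c(e_j)e_j,\qquad \Theta D_\perp=-D_\perp\Theta .$$

This mode is the space of sections of a line bundle over the parallelizable manifold $\bar M=M/\exp\mathbb RZ$. The fields $e_1,\dots,e_{2m}$ define a connection on it with curvature $i\tau_k\omega$. The operator $D_\perp$ has the symbol of the twisted Dirac operator on $\bar M$. Since $\hat A(\bar M)=1$, the Atiyah–Singer theorem gives
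$$\operatorname{tr}(\Theta|\ker D_\perp)=\int_{\bar M}e^{-k\omega/r}=(-k)^m\kappa.\tag{2}$$

On each positive eigenspace of $D_\perp^2$, the operator $D_0$ is traceless and has scalar square, so its spectrum there is symmetric. The eta function of $D_0$ is therefore
$$\kappa\sum_{0\ne k\in\delta+\mathbb Z}\operatorname{sgn}(k)(-k)^m|\tau_k|^{-s}.$$
The Hurwitz zeta function satisfies $\zeta(-m,x)=-\mathcal B_{m+1}(x)/(m+1)$. Also $\mathcal B_{m+1}(1-x)=(-1)^{m+1}\mathcal B_{m+1}(x)$ and $\mathcal B_{m+1}(1)=\mathcal B_{m+1}(0)$. Evaluating at $s=0$ gives
$$\eta(D_0)=T.\tag{3}$$

### 3.3 The local term

We use two standard variation formulas.

The first concerns the path $D_0+sB$ ([APS, III, §2], [Gi, §1.13]). It says that
$$\mathcal R(g):=\eta(D)-\eta(D_0)-I(D_0,D)=-\frac2{\sqrt\pi}\int_0^1\mathsf a(s)\,ds,$$
where $\mathsf a(s)$ is the coefficient of $t^{-1/2}$ in the small-time expansion of $\operatorname{Tr}(Be^{-t(D_0+sB)^2})$.

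This coefficient is the integral of a local density, which is constant by left invariance. In exponential coordinates, the coefficients of $D_0+sB$ depend polynomially on $s$ and the $C_{ijk}$, and the principal symbol at the origin is fixed. Hence $\mathcal R(g)$ is $\operatorname{vol}(M)$ times a universal polynomial in the $C_{ijk}$.

The second formula is the Atiyah–Patodi–Singer theorem on a cylinder ([APS]; see [Go, (1.7)]). For a path of metrics $g_v$, $u\le v\le1$, with Dirac operators $D^{(v)}$, it reads
$$(\eta+h)(D^{(1)})-(\eta+h)(D^{(u)})=2\operatorname{sf}\{D^{(v)}\}+2\int_{[u,1]\times M}\hat A.\tag{4}$$
The connection on the cylinder interpolates the Levi-Civita connections, and the orientation is $dv\wedge d\mathrm{vol}$.

Take $g_v$ to have the orthonormal frame $e_1,\dots,e_{2m},Z/v$. By Stokes' theorem, the integral in (4) is $\operatorname{CS}(g_1)-\operatorname{CS}(g_u)$.

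The numbers $\kappa$ and $\delta$ do not depend on $v$. By (3) and §3.1, $\eta(D_0^{(v)})$ and $h(D_0^{(v)})$ are constant. In particular the family $D_0^{(v)}$ has no spectral flow. Homotopy invariance of spectral flow, applied to $D_0^{(v)}+sB^{(v)}$, now turns (4) into
$$\mathcal R(g)-2\operatorname{CS}(g)=\mathcal R(g_u)-2\operatorname{CS}(g_u).$$
As $u\to0$, the structure constants of $g_u$ stay bounded and the volume tends to zero. So the right side tends to zero, and $\mathcal R(g)=2\operatorname{CS}(g)$. With (3), this proves (1) for $I=I(D_0,D)$.

### 3.4 The integer

For (a), apply Lemma 4 with $A=D_0$ and $V=B$. It gives
$$I=\operatorname{sign}E-\operatorname{sign}(PD_0P),\qquad \|E-PDP\|\le\frac{\beta^2}{\Lambda-\beta}\le\epsilon .$$
If $PDP$ has no eigenvalue in $[-\epsilon,\epsilon]$, then $\operatorname{sign}E=n_+-n_-$, as claimed.

In general, let $\lambda_1$ be the smallest positive eigenvalue of $|D|$. Suppose that $E\varphi=\lambda\varphi$ with $\lambda\ne0$ and $\|\varphi\|=1$. Then
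$$\psi=\varphi-(P^\perp DP^\perp)^{-1}P^\perp B\varphi$$
satisfies $D\psi=\lambda\varphi$. Hence $\varphi\perp\ker D$, and
$$1=\langle\psi,\varphi\rangle=\lambda\langle D^{-1}\varphi,\varphi\rangle\le|\lambda|/\lambda_1,$$
where $D^{-1}$ is the inverse on $(\ker D)^\perp$. So every nonzero eigenvalue of $E$ has modulus at least $\lambda_1$. Once $2\epsilon<\lambda_1$, Weyl's eigenvalue inequality again gives $\operatorname{sign}E=n_+-n_-$.

For (b), $B$ preserves $\ker D_0$. On its orthogonal complement, $D_0+sB$ is invertible for $0\le s\le1$, by §3.1. So $I$ is the signature of $B$ on $\ker D_0$. ∎

## 4. A signature lemma

On a Heisenberg manifold, $D$ splits into matrices of size up to $2^m$. We compute their signatures without finding their eigenvalues, by diagonalizing them as Hermitian forms. The idea comes from the classical fact that a Lorentz boost removes a weak electric field crossed with a magnetic field.

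**Lemma 5.** *Let $\gamma_j,L_j$ $(1\le j\le q)$ be self-adjoint involutions of $\mathbb C^{2^q}$. Assume that the $\gamma_j$ anticommute, that the $L_j$ commute, and that $\gamma_j$ anticommutes with $L_j$ and commutes with $L_i$ for $i\ne j$. Put $\Theta=L_1\cdots L_q$. For $x\in\mathbb R$, $a\in\mathbb R^q$ and $b\in(0,\infty)^q$, let*
$$H=\Theta\Big(x-\sum_jb_jL_j\Big)+\sum_ja_j\gamma_j .$$
*Then $\operatorname{sign}H=\sigma(x;a,b)$ and $h(H)=\sigma_0(x;a,b)$.*

*Proof.* Put $\gamma_0=i\Theta$ and $\gamma_j'=i\gamma_jL_j$. The $2q+1$ operators $\gamma_0,\gamma_j,\gamma'_j$ anticommute. We have $\gamma_0^2=-1$, and the others square to $1$. Set $w_j=b_j\gamma_j'+a_j\gamma_0$. Then
$$H=\Theta(x-K),\qquad K=-i\sum_j\gamma_jw_j,\qquad w_iw_j+w_jw_i=2N_{ij}.$$

Choose a real orthogonal matrix $O$ with $O^{\mathsf T}NO=\operatorname{diag}(\nu_k)$. Put
$$u_k=\sum_jO_{jk}\gamma_j,\qquad v_k=\sum_jO_{jk}w_j,\qquad K_k=-iu_kv_k .$$
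The $2q$ operators $u_k,v_k$ anticommute, with $u_k^2=1$ and $v_k^2=\nu_k$. It follows that:

- $K=\sum_kK_k$, the $K_k$ commute, and $K_k^2=\nu_k$;
- $u_k$ anticommutes with $K_k$ and commutes with $K_l$ for $l\ne k$;
- each $K_k$ is self-adjoint for the indefinite form $[\varphi,\psi]=\langle\Theta\varphi,\psi\rangle$.

For the last point, $K_k$ is a real combination of the operators $-i\gamma_i\gamma_j'$ and $\gamma_i\Theta$. Each of these becomes Hermitian when multiplied on the left by $\Theta$.

Next we compute $K_1\cdots K_q$. A product of anticommuting factors equals its antisymmetrization, which is multilinear and alternating. Since $(\det O)^2=1$, the product $u_1v_1\cdots u_qv_q$ is the antisymmetrization of $\gamma_1w_1\cdots\gamma_qw_q$. On expanding the $w_j$, terms containing $\gamma_0$ twice vanish. We obtain
$$\Theta K_1\cdots K_q=b_1\cdots b_q\Big(1+\sum_j\frac{a_j}{b_j}\,\Theta\gamma_jL_j\Big).\tag{5}$$
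The operators $\Theta\gamma_jL_j$ are traceless, anticommuting, self-adjoint involutions. So the sum in (5) has square $\rho$. Thus (5) is positive definite if $\rho<1$. It is positive semidefinite and nonzero if $\rho=1$.

*Case $\rho<1$.* The $u_k$ permute the $2^q$ joint eigenspaces $\{K_k=\varepsilon_k\mu_k\}$ transitively, so each is a line. These lines are orthogonal for $[\ ,\ ]$. By (5), the sign of $[\ ,\ ]$ on such a line is $\varepsilon_1\cdots\varepsilon_q$. The form $\langle H\varphi,\psi\rangle=[(x-K)\varphi,\psi]$ is therefore diagonal, with signs
$$\varepsilon_1\cdots\varepsilon_q\operatorname{sgn}\Big(x-\sum_k\varepsilon_k\mu_k\Big).$$
Sylvester's law of inertia gives both claims.

*Case $\rho=1$.* The joint eigenspaces of $K_2,\dots,K_q$ are planes. They are mutually orthogonal, hence nondegenerate, for $[\ ,\ ]$. We have $K_1^2=0$, and $K_1\ne0$ by (5). The $u_k$ with $k\ge2$ commute with $K_1$ and permute the planes transitively. So $K_1$ has rank one on each plane. Its image is isotropic, so $[\ ,\ ]$ has signature zero on each plane.

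On the plane labelled by $\varepsilon_2,\dots,\varepsilon_q$, put $x'=x-\sum_{k\ge2}\varepsilon_k\mu_k$. If $x'\ne0$, the forms $[(x'-sK_1)\,\cdot\,,\cdot\,]$ are nondegenerate for $0\le s\le1$, so they have signature zero. If $x'=0$, the form $-[K_1\,\cdot\,,\cdot\,]$ has rank one. By (5) its sign is $-\varepsilon_2\cdots\varepsilon_q$. Summing over the planes gives both claims.

*Case $\rho>1$.* Every eigenvalue of $K$ has the form $\pm\sqrt{\nu_1}\pm\dots\pm\sqrt{\nu_q}$, and exactly one summand is nonreal. So $H$ is invertible for every real $x$. Letting $x\to+\infty$ gives $\operatorname{sign}H=\operatorname{sign}\Theta=0$. ∎

## 5. Proof of Theorem 2

We evaluate the last two terms of (1).

### 5.1 The integer and the kernel

Put
$$L_j=ic(X_j)c(Y_j),\qquad Q_j=c(X_j)X_j+c(Y_j)Y_j .$$
The $Q_j$ anticommute. Each $Q_j$ anticommutes with $L_j$ and commutes with the other $L_i$. We have $\Theta=L_1\cdots L_m$, and on mode $k$,
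$$D_0=\tau_k\Theta+\sum_jQ_j,\qquad D=\Theta\Big(\tau_k-\sum_jb_jL_j\Big)+\sum_jQ_j .$$

We use finite-dimensional blocks invariant under both operators, as in [GR, §5.3]. On all but finitely many blocks $|D_0|>\beta$. So $I$ is the sum over the blocks of $\operatorname{sign}D-\operatorname{sign}D_0$.

*The mode $k=0$.* This is the sum of the blocks $e^{i\alpha\circ\log}\otimes S$ with $\alpha\in\mathcal X$. On such a block $\operatorname{sign}D_0=0$ and $Q_j^2=a(\alpha)_j^2$. Apply Lemma 5 with $\gamma_j=Q_j/a(\alpha)_j$, taking $\gamma_j=ic(X_j)$ when $a(\alpha)_j=0$. The block contributes $\sigma(0;a(\alpha),b)$.

*The modes $k\ne0$.* By the Stone–von Neumann theorem, mode $k$ is a multiple of the Schrödinger representation. On one copy, tensored with $S$,
$$Q_j^2=-X_j^2-Y_j^2+\tau_kd_jL_j .$$
The oscillator $-X_j^2-Y_j^2$ has eigenvalues $|\tau_k|d_j(2n_j+1)$ with $n_j\ge0$. Hence $Q_j^2$ has eigenvalues $2|\tau_k|d_jp_j$ with $p_j\ge0$. If $p_j=0$, then $L_j=-\operatorname{sgn}k$. If $p_j>0$, both values of $L_j$ occur. The joint eigenspace $\mathcal U_p$ thus has dimension $2^{q(p)}$, and it is preserved by all $Q_j$ and $L_j$.

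The line $\mathcal U_0$ is the kernel of $D_\perp$ in this copy, and $\Theta=(-\operatorname{sgn}k)^m$ on it. Comparing with (2), the number of copies is $\kappa|k|^m$. On $\mathcal U_0$, the operators $D_0$ and $D$ are nonzero and have the same sign, so this block contributes nothing.

For $p\ne0$, the operator $D_0$ on $\mathcal U_p$ is traceless with scalar square, so its signature is zero. Put $s=(-\operatorname{sgn}k)^{m-q(p)}$. On $\mathcal U_p$,
$$sD=\Big(\prod_{p_j>0}L_j\Big)\Big(x_{k,p}-\sum_{p_j>0}b_jL_j\Big)+\sum_{p_j>0}sQ_j .$$
Lemma 5, with $\gamma_j=sQ_j/(a_{k,p})_j$, shows that the block contributes $s\,\sigma(x_{k,p};a_{k,p},b_p)$.

Summing gives the two sums in the formula for $\eta(D)$. The kernel statement of Lemma 5 gives $h(D)$. The stated bounds are the condition $\rho\le1$.

### 5.2 The Chern–Simons term

We may assume that $m$ is odd. Put $\theta=Z^*$ and $\omega_j=d_jX_j^*\wedge Y_j^*$, so that $d\theta=-\omega=-\sum\omega_j$. Define $J$ on $Z^\perp$ by $JX_j=d_jY_j$ and $JY_j=-d_jX_j$. Let $\xi$ be the $Z^\perp$-valued one-form with $\xi(Z)=0$ and $\xi(u)=Ju$ for $u\perp Z$. It is closed.

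For $u,v\perp Z$, the Koszul formula gives $\nabla_uv=\frac12\omega(u,v)Z$ and $\nabla_uZ=\nabla_Zu=-\frac12Ju$. Thus $W=W_0+W_1$, where
$$W_0=\begin{pmatrix}-\frac12\theta J&0\\0&0\end{pmatrix},\qquad W_1=\frac12\begin{pmatrix}0&-\xi\\ \xi^{\mathsf T}&0\end{pmatrix}.$$

By Stokes' theorem, we may compute $\operatorname{CS}(g)$ along the path $tW_1$ followed by $W_1+tW_0$. On the first leg the curvature does not contain $\theta$, so the integral is zero.

On the second leg, $dt$ occurs in the curvature only through $dt\wedge\theta$. All other terms containing $\theta$ can therefore be dropped from the top-degree form. What remains is the block
$$F=\tfrac12\,yJ-\tfrac14\,\xi\xi^{\mathsf T},\qquad y=t\omega-dt\wedge\theta .$$

Put $R=(1+yJ/4\pi)^{-1}$. The entries of $\xi$ anticommute, so
$$\operatorname{tr}(R\xi\xi^{\mathsf T})^k=-(\xi^{\mathsf T}R\xi)^k,\qquad \xi^{\mathsf T}R\xi=\frac1{2\pi}\sum_j\frac{d_j^2\,y\,\omega_j}{1+d_j^2y^2/16\pi^2}.$$
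Using $\log\det=\operatorname{tr}\log$, the total Pontryagin form is
$$\det\Big(1+\frac F{2\pi}\Big)=\det\Big(1+\frac{yJ}{4\pi}\Big)\Big(1-\frac{\xi^{\mathsf T}R\xi}{8\pi}\Big)^{-1}=\Pi\Big(\frac y{4\pi},\frac{\omega_1}{4\pi},\dots,\frac{\omega_m}{4\pi}\Big).$$
The top-degree part of $\hat A$ is therefore
$$-(4\pi)^{-m-1}\,dt\wedge\theta\wedge(\partial_y\Phi)(t\omega,\omega_1,\dots,\omega_m).$$

Since $\Phi(0,z)=0$, we have $\int_0^1(\partial_y\Phi)(ty,z)\,dt=\Phi(y,z)/y$. Since $\omega_j^2=0$, only the coefficient of $z_1\cdots z_m$ survives. Hence
$$\operatorname{CS}(g)=-\frac{\mathcal P_m(d)}{(4\pi)^{m+1}}\int_M\theta\wedge\omega_1\cdots\omega_m=-\kappa\Big(\frac r{4\pi}\Big)^{m+1}\mathcal P_m(d).$$
This proves Theorem 2. ∎

## 6. Proof of Theorem 3

Let $\mathfrak a$ be the abelian ideal and $X$ a unit normal to it. The form $\omega$ has rank at most $2<2m$, so $T=0$.

Decompose $L^2_\chi$ into irreducible representations. As in §5.1, $I$ is a finite sum of their contributions. The character $\alpha\in\mathcal X$ contributes $\operatorname{sign}(ic(\alpha)+B)$, which vanishes if $|\alpha|>\beta$. We must show that each infinite-dimensional summand contributes zero.

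By Kirillov theory [CG], such a summand is induced from a character $e^{i\lambda}$ of $\exp\mathfrak a$. It is realized on $L^2(\mathbb R)$, with $X$ acting by $d/dt$ and $u\in\mathfrak a$ by $i\lambda_t(u)$, where $\lambda_t=\lambda\circ e^{t\operatorname{ad}X}$.

For $u\in\mathfrak a$ put $\gamma(u)=ic(X)c(u)$. This is Hermitian, with $\gamma(u)^2=|u|^2$. Let
$$\mathfrak s=\operatorname{span}_{\mathbb R}\{\gamma(u),\ \gamma(u)\gamma(v):\ u,v\in\mathfrak a,\ u\perp v\}\cong\mathfrak{spin}(2m,1).$$
All elements of $c(X)\mathfrak s$ are Hermitian. On $L^2(\mathbb R,S)$ we have
$$D_0=c(X)\Big(\frac d{dt}-\gamma(\lambda_t)\Big),\qquad B\in c(X)\mathfrak s .$$
So $D_0$ and $D$ both lie in the affine space
$$\mathcal A=\{D_0+c(X)V:\ V:\mathbb R\to\mathfrak s\text{ bounded and continuous}\}.$$

These operators have compact resolvent, because $D_0$ is a summand of an elliptic operator on $M$. They are symmetric of first order with constant leading coefficient, hence essentially self-adjoint on $C_c^\infty$. Their kernels therefore consist of all $L^2$ solutions of the corresponding differential equations.

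**Step 1. If $A\in\mathcal A$ is not invertible, there is a unit vector $e\in\mathfrak a$ such that evaluation at $0$ identifies $\ker A$ with $S_e=\ker(\gamma(e)-1)$. This map is a constant multiple of an isometry. In particular $h(A)=2^{m-1}$.**

Solutions of $A\varphi=0$ have the form $\varphi(t)=\Psi(t)\varphi(0)$, where $\Psi(t)$ lies in the connected matrix group with Lie algebra $\mathfrak s$. This group preserves the form defined by $c(X)$. By the Cartan decomposition, each of its elements is a unitary matrix times some $\exp\gamma(u)$. Hence
$$\Psi^*c(X)\Psi=c(X),\qquad \Psi(t)^*\Psi(t)=\sqrt{1+|x_t|^2}+\gamma(x_t)\quad\text{for some }x_t\in\mathfrak a.\tag{6}$$

Choose $t_k\to\infty$ along which all elements of a basis of $\ker A$ tend to zero. By (6), $|x_{t_k}|\to\infty$. After passing to a subsequence, $x_{t_k}/|x_{t_k}|\to-e$ for a unit vector $e$. For $\varphi\in\ker A$, divide $|\varphi(t_k)|^2$ by $|x_{t_k}|$ and take the limit. This gives $\langle(1-\gamma(e))\varphi(0),\varphi(0)\rangle=0$, so $\varphi(0)\in S_e$.

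If $w\perp e$, then $\gamma(w)$ maps $S_e$ to $S_e^\perp$. So for every $\psi\in S_e$,
$$|\Psi(t)\psi|^2=\Big(\sqrt{1+|x_t|^2}+\langle x_t,e\rangle\Big)|\psi|^2 .$$
The scalar factor is integrable because $\ker A\ne0$. This proves Step 1.

**Step 2. For every $A\in\mathcal A$, we have $I(A,A+U)=0$ whenever $A+U\in\mathcal A$ and $\|U\|$ is small enough.**

This is clear if $A$ is invertible. Otherwise let $P$ be the projection onto $\ker A\cong S_e$. For $w\in e^\perp\subset\mathfrak a$, put
$$U_w=f(t)\,c(X)\Psi(t)\gamma(e)\gamma(w)\Psi(t)^{-1},$$
where $f\ge0$ is a nonzero bump function. Then $U_w$ takes values in $c(X)\mathfrak s$. By (6), after scaling $f$, the compression $PU_wP$ corresponds to
$$C(w)=c(X)\gamma(e)\gamma(w)\big|_{S_e}.$$

We have $C(w)^2=|w|^2$ and $C(-w)=-C(w)$. The unit sphere of $e^\perp$ is connected, since $\dim e^\perp=2m-1\ge3$. Hence $\operatorname{sign}C(w)=0$.

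Let $E_U(w)$ be the Schur complement of Lemma 4 for the perturbation $U+U_w$ of $A$. It depends analytically on $(U,w)$ near $(0,0)$. At that point it vanishes, and its $w$-derivative is $C$. So there is $\varrho>0$ such that, for small $U$ and $|w|,|w'|\le\varrho$,
$$\|E_U(w)-E_U(w')-C(w-w')\|\le\tfrac14|w-w'|,\qquad \|E_U(0)\|\le\varrho/4 .$$

Thus $E_U$ is injective on this ball, and vanishes at no more than one point. By Step 1 and Lemma 4, each $E_U(w)$ is either zero or invertible. On the boundary sphere, $\|E_U(w)-C(w)\|\le\varrho/2$, so the signature there is zero.

A ball of dimension at least two stays connected when a point is removed. The signature of $E_U(w)$ is therefore zero throughout the ball. In particular $I(A,A+U)=\operatorname{sign}E_U(0)=0$, which proves Step 2.

By Step 2 and additivity, $s\mapsto I(D_0,D_0+sB)$ is locally constant on this summand, hence zero. Theorem 3 now follows from (1). ∎
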